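\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Signed Lattice Point Counts and\\ Integer Programming Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"oppe, Ryan and Queyranne showed that the pure Nash equilibria of an integer programming game, with payoffs that are differences of piecewise linear convex functions, have a short rational generating function. It is computable in polynomial time when the dimension and the number of convex pieces are fixed. Their argument depends on the Barvinok--Woods projection theorem, and through it on the flatness theorem and Kannan's partition for parametric integer programs. We give a short proof that uses none of these. An elementary induction writes the indicator function of the equilibria as a signed sum of lattice point counts in polytopes, and Barvinok's algorithm is applied once to each term.
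\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of \citet{KRQ}. That theorem concerns games in which the actions are the lattice points of polytopes and each payoff is a difference of two maxima of affine functions. It states that the set of pure Nash equilibria can be encoded by a short rational generating function in polynomial time, provided that the total dimension and the number of pieces in each first maximum are fixed.

The difficulty is a quantifier. A profile fails to be an equilibrium when \emph{there exists} a profitable deviation, and it must be removed exactly once however many deviations it has. The algorithm of \citet{Bar} only counts with multiplicity. \citet{KRQ} therefore call on the projection theorem of \citet{BW}. The proof of that theorem combines the flatness theorem, the partition of a parameter space by lattice width directions due to \citet{Kan}, and Boolean operations on rational functions by Hadamard products. The partition was sharpened by \citet{ES}, and the projection algorithm was refined and implemented by \citet{KVW}. All proofs known to us follow this route. Shortening only the game-theoretic part would leave the difficulty in place, since the theorem on games in turn implies a projection theorem (Remark~\ref{rem:converse}).

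We eliminate the quantifier directly. The contributions are:
\begin{itemize}
\item A one-page induction that expresses the existence of an integer point in the fiber of a polytope as a signed sum of ordinary counts (Proposition~\ref{prop:exists}).
\item A proof of the theorem of \citet{KRQ}, at full strength, in which rational functions appear only in the last step (Theorem~\ref{thm:main}).
\end{itemize}
The algorithms of Barvinok and Lenstra, applied to individual polytopes, are the only substantial results we quote.

The induction counts the best point of each fiber, that is, the one with no improving vector. Two observations make this possible:
\begin{itemize}
\item A polytope splits into polynomially many cells on which every slack is constant up to a factor of two. If a vector is improving for the upper slack bounds of a cell and has even entries, then half of it is improving everywhere on the cell.
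\item If there is no such even vector, then the candidate vectors in each of a constant number of residue classes lie in a hyperplane. This follows by rounding, and it lowers the dimension.
\end{itemize}

Several ingredients come from earlier work. Dyadic slack cells were used by \citet{HL} and \citet{CHKM} to bound the number of vertices of integer hulls. \citet{AH} discard such cells in integer quadratic programming by finding one displacement that works for the whole cell. Residue classes modulo a number proportional to the dimension are used for integer programming by \citet{DER}, and \citet{GH} confine residue classes of lattice points to lines by a related convexity argument. Keeping one point per fiber, and multiplying counts by a fiber product, both occur in \citet{BW}. Recording payoffs as extra coordinates and removing deviation sets are ideas of \citet{KRQ}. What we believe to be new is the recursion in Proposition~\ref{prop:exists}, which needs neither lattice widths nor directions that vary with the parameter.

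Section~\ref{s:games} defines the games. Section~\ref{s:gf} states the two quoted results and introduces signed counts. Section~\ref{s:proj} contains the induction, and Section~\ref{s:nash} applies it to equilibria.

\section{Integer Programming Games}\label{s:games}

Throughout, a polytope is a bounded, possibly empty, polyhedron given by rational inequalities. All numbers are encoded in binary.

\begin{definition}[\textbf{Integer programming game with DPLC payoffs}]
There are $n$ players. Player $i$ chooses an action $s_i\in S_i=P_i\cap\Z^{d_i}$, where $P_i\subseteq\R^{d_i}$ is a polytope and $d_i\ge1$. Put $d=d_1+\dots+d_n$ and $S=S_1\times\dots\times S_n$. At a profile $s\in S$, player $i$ receives the \emph{difference of piecewise linear convex} (DPLC) payoff
\[
u_i(s)=\max_{k\in K_i}f_{ik}(s)-\max_{l\in L_i}g_{il}(s).
\]
Here $K_i$ and $L_i$ are nonempty finite sets, and the $f_{ik}$ and $g_{il}$ are affine functions with integer coefficients.
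\end{definition}

We write $(s_{-i},s_i')$ for the profile obtained from $s$ by replacing $s_i$ with $s_i'$.

\begin{definition}[\textbf{Equilibria}]
A profile $s\in S$ is a \emph{pure Nash equilibrium} if $u_i(s_{-i},s_i')\le u_i(s)$ for all $i$ and all $s_i'\in S_i$. Let $N$ be the set of these profiles. The set of \emph{extended} equilibria is
\[
\hat N=\{(s,u_1(s),\dots,u_n(s)):s\in N\}\subseteq\Z^{d+n}.
\]
\end{definition}

\citet{KRQ} introduce $\hat N$ through an auxiliary game and then identify it with this set. Remark~\ref{rem:literal} treats their formulation as well.

\section{Rational generating functions and signed counts}\label{s:gf}

The generating function of a finite set $X\subseteq\Z^q$ is $\sum_{p\in X}\xi^p$, where $\xi^p=\xi_1^{p_1}\cdots\xi_q^{p_q}$. A \emph{short rational generating function} is an expression for such a Laurent polynomial of the form
\begin{equation}\label{eq:short}
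\sum_{j}\gamma_j\,\frac{\xi^{\alpha_j}}{(1-\xi^{\beta_{j1}})\cdots(1-\xi^{\beta_{j\ell_j}})},
\qquad \gamma_j\in\mathbb Q,\quad \alpha_j\in\Z^q,\quad \beta_{j1},\dots,\beta_{j\ell_j}\in\Z^q\setminus\{0\},
\end{equation}
with polynomial encoding length and with the $\ell_j$ bounded by a constant.

\begin{theorem}[\citealp{Bar}]\label{thm:bar}
Fix $q$ and $t$. Given a polytope $Q\subseteq\R^q\times\R^t$, one can compute in polynomial time an expression \eqref{eq:short}, with all $\ell_j\le q+t$, for
\[
\sum_{(p,w)\in Q\cap\Z^{q+t}}\xi^p .
\]
\end{theorem}

This is Barvinok's generating function of $Q\cap\Z^{q+t}$ \citep[Theorem~4.4]{BP} with the variables belonging to $w$ set to $1$. That substitution is a computation of Taylor coefficients \citep[Theorem~2.6]{BW} and is independent of the projection theorem. Note that each $p$ is counted as many times as there are lattice points above it.

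\begin{theorem}[\citealp{Len}]\label{thm:len}
In fixed dimension, one can find in polynomial time an integer point of a given polytope, or decide that it has none.
\end{theorem}

It follows that, for a polytope $W\subseteq\R^m$ with $m$ fixed, we can compute the affine hull of $W\cap(a+\mu\Z^m)$ in polynomial time, given $a\in\Z^m$ and an integer $\mu\ge1$. Indeed, substitute $v=a+\mu w$ and find a first point, if there is one. Describe the affine hull of the points found so far by integer equations. For each equation and each sign, search for a point that violates it by at least $1$, and add such a point if one exists. The dimension can increase at most $m$ times.

We will compute with the following functions instead of rational functions.

\begin{definition}[\textbf{Signed count}]
A \emph{signed count} on $\Z^q$ is a function presented as a finite sum
\[
F(p)=\sum_j\varepsilon_j\,\#\{w\in\Z^{t_j}:(p,w)\in Q_j\},
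\]
where $\varepsilon_j=\pm1$ and $Q_j\subseteq\R^q\times\R^{t_j}$ is a polytope. Its \emph{order} is the largest $t_j$.
\end{definition}

For example, the indicator function $\one_Q$ of the lattice points of a polytope $Q$ is a signed count of order $0$. If $q$ and the order are bounded, then Theorem~\ref{thm:bar}, applied to each term, writes $\sum_pF(p)\xi^p$ in the form \eqref{eq:short} in polynomial time.

\begin{lemma}\label{lem:closure}
Given signed counts $F,G$ on $\Z^q$ of order at most $t$, one can compute in polynomial time signed counts for $F\pm G$ and $FG$, of orders at most $t$ and $2t$ respectively. Given a signed count $H$ on $\Z^q\times\Z^m$ of order at most $t$, one can compute in polynomial time a signed count for $p\mapsto\sum_{x\in\Z^m}H(p,x)$, of order at most $t+m$.
\end{lemma}

\begin{proof}
For $F\pm G$, join the two lists of terms. For $FG$, expand the product and use
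\[
\#\{w:(p,w)\in Q\}\cdot\#\{w':(p,w')\in Q'\}
=\#\{(w,w'):(p,w)\in Q,\ (p,w')\in Q'\}.
\]
To sum over $x$, regard $x$ as part of $w$.
\end{proof}

In a product of $\nu$ signed counts the orders add, and the construction takes polynomial time if $\nu$ is fixed. Since
\begin{equation}\label{eq:boolean}
\one_{X\cap Y}=\one_X\one_Y,\qquad
\one_{X\setminus Y}=\one_X-\one_X\one_Y,\qquad
\one_{X\cup Y}=\one_X+\one_Y-\one_X\one_Y,
\end{equation}
we may also perform any fixed number of these set operations.

\section{Integer projections as signed counts}\label{s:proj}

We begin with the two observations from the introduction.

\begin{lemma}[\textbf{Cells}]\label{lem:cells}
Fix $e$. Let $P=\{z\in\R^e:\sigma(z)\ge0\}$ be a polytope, where $\sigma=(\sigma_1,\dots,\sigma_J)$ is an affine map with integer coefficients. One can compute in polynomial time pairwise disjoint nonempty polytopes $C\subseteq P$ that cover $P\cap\Z^e$, and for each of them a vector $h\in\Z^J$ with
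\[
h\le\sigma(z)\le2h\qquad\text{for all }z\in C.
\]
\end{lemma}

\begin{proof}
Choose an integer $T\ge1$, bounded by a polynomial in the input length, such that every $\sigma_j$ is less than $2^T$ on $P$. The disjoint intervals $\{0\}$ and $[2^\tau,2^{\tau+1}-1]$, for $0\le\tau<T$, contain all values of the $\sigma_j$ on $P\cap\Z^e$. Prescribe one interval for each $\sigma_j$, and let $h_j$ be its left endpoint. The cells are the nonempty polytopes defined in this way.

To list them, prescribe intervals for $j=1,2,\dots,J$ in turn. After each step, use linear programming to keep only the prescriptions satisfied by some point of $P$. Those kept after step $j$ lie in distinct regions of the arrangement of hyperplanes $\sigma_{j'}(z)=2^\tau-\frac12$, where $j'\le j$, $0\le\tau<T$ and $\sigma_{j'}$ is not constant. An arrangement of at most $JT$ hyperplanes in $\R^e$ has at most $(JT+1)^e$ regions, so the list always has polynomial length.
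\end{proof}

\begin{lemma}[\textbf{Even points}]\label{lem:even}
Let $W$ be a convex subset of a linear subspace $V\subseteq\R^m$ of dimension $r\ge1$. If $W$ contains affinely independent integer points $v_0,\dots,v_r$ that are congruent modulo $2r$, then $W$ contains a point of $2\Z^m$.
\end{lemma}

\begin{proof}
The vectors $w_j=(v_j-v_0)/r$, for $1\le j\le r$, lie in $2\Z^m$ and form a basis of $V$. Write $v_0=\sum_j\lambda_jw_j$. The point
\[
\sum_{j=1}^r\lceil\lambda_j\rceil w_j
=v_0+\sum_{j=1}^r\frac{\lceil\lambda_j\rceil-\lambda_j}{r}\,(v_j-v_0)
\]
lies in $2\Z^m$. The $r$ coefficients on the right lie in $[0,1/r)$, so it is a convex combination of $v_0,\dots,v_r$.
\end{proof}

For a polytope $P\subseteq\R^q\times\R^m$, the \emph{fiber} over $p$ is $\{x\in\R^m:(p,x)\in P\}$. The \emph{integer projection} of $P$ is the set of $p\in\Z^q$ whose fiber contains an integer point. Let $\chi_P$ be its indicator function.

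\begin{proposition}\label{prop:exists}
Fix $q$ and $m$. Given a polytope $P\subseteq\R^q\times\R^m$, one can compute in polynomial time a signed count for $\chi_P$ whose order is bounded by a function of $m$.
\end{proposition}

\begin{proof}
Suppose that we are also given a rational linear subspace $V\subseteq\R^m$ such that every fiber of $P$ lies in a translate of $V$. Initially $V=\R^m$. We use induction on $r=\dim V$, for all fixed $q$ at once. If $r=0$, each fiber has at most one point, so $\chi_P(p)=\#\{x\in\Z^m:(p,x)\in P\}$. Now let $r\ge1$.

\smallskip
\emph{One point per fiber.} Write $z=(p,x)$ and $P=\{z:\sigma(z)\ge0\}$, where $\sigma(z)=b-Ep-Ax$ has integer coefficients. Choose an integer $M\ge1$ of polynomial encoding length with $P\subseteq[-M,M]^{q+m}$, and put
\[
c=\bigl(1,\ 2M+1,\ \dots,\ (2M+1)^{m-1}\bigr).
\]
Then $c\cdot x$ takes distinct values at the integer points of $[-M,M]^m$. Call $v\in\Z^m$ \emph{improving} at an integer point $z\in P$ if
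\[
Av\le\sigma(z)\qquad\text{and}\qquad c\cdot v\ge1 .
\]
This says that $x+v$ lies in the same fiber as $x$ and has a larger value of $c\cdot x$. In particular $v\in V$. A fiber that contains integer points contains exactly one with no improving vector. Hence, with the cells of Lemma~\ref{lem:cells},
\begin{equation}\label{eq:sum}
\chi_P(p)=\sum_C\ \sum_{x\in\Z^m}G_C(p,x),
\end{equation}
where $G_C$ is the indicator function of the integer points of $C$ that have no improving vector. It remains to find a signed count for each $G_C$.

\smallskip
\emph{One cell.} Fix a cell $C$ with its vector $h$. Every vector that is improving at some integer point of $C$ lies in
\[
W=\{v\in V:Av\le2h,\ c\cdot v\ge1\}.
\]
This is a polytope: since $P$ is nonempty and bounded, $Av\le0$ implies $v=0$. For each $a\in\{0,\dots,2r-1\}^m$, compute the affine hull $F_a\subseteq V$ of $W\cap(a+2r\Z^m)$, as explained after Theorem~\ref{thm:len}. It may be empty. There are two cases.

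Suppose that some $F_a$ has dimension $r$. By Lemma~\ref{lem:even} there is $v\in\Z^m$ with $2v\in W$. Then $Av\le h\le\sigma(z)$ for all $z\in C$, and the integer $c\cdot v$ is positive. So $v$ is improving at every integer point of $C$, and $G_C=0$.

Otherwise every $F_a$ has dimension less than $r$. Consider the polytopes
\[
Q_a=\{(z,v)\in C\times F_a:Av\le\sigma(z),\ c\cdot v\ge1\}\ \subseteq\ C\times W\ \subseteq\ \R^{q+m}\times\R^m .
\]
All fibers of $Q_a$ lie in $F_a$, so the induction hypothesis gives a signed count for $\chi_{Q_a}$. (If $F_a$ is empty, then $\chi_{Q_a}=0$.) We have $\chi_{Q_a}(z)=1$ exactly when $z\in C$ and some vector in $F_a$ is improving at $z$. The sets $F_a$ cover $W\cap\Z^m$, and therefore
\begin{equation}\label{eq:product}
G_C=\prod_{a\in\{0,\dots,2r-1\}^m}\bigl(\one_C-\chi_{Q_a}\bigr).
\end{equation}
By Lemma~\ref{lem:closure}, equations \eqref{eq:sum} and \eqref{eq:product} give a signed count for $\chi_P$.

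\smallskip
\emph{Complexity.} The order is at most $\rho(r)$, where $\rho(0)=m$ and $\rho(r)=m+(2r)^m\rho(r-1)$. The cells, the subspaces $F_a$ and the polytopes $Q_a$ are computed in polynomial time. So there are polynomially many recursive calls, each on an input of polynomial length, with $q+m$ in place of $q$ and with a smaller $r$. By induction each call takes polynomial time. Each product \eqref{eq:product} has a constant number $(2r)^m$ of factors, so expanding the products and adding them also takes polynomial time.
\end{proof}

\section{Calculating Pure Nash Equilibria}\label{s:nash}

We can now prove the main theorem of \citet{KRQ}, together with its corollary for $N$.

\begin{theorem}\label{thm:main}
Fix the total dimension $d$ and the sizes $|K_i|$. There is a polynomial-time algorithm that receives
\begin{enumerate}
\item[$(\mathrm I_1)$] the number $n$ of players and a positive integer $B$,
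\item[$(\mathrm I_2)$] inequality descriptions of the polytopes $P_i\subseteq[-B,B]^{d_i}$, and
\item[$(\mathrm I_3)$] the integer coefficients of the functions $f_{ik}$ and $g_{il}$,
\end{enumerate}
and returns short rational generating functions for $\hat N$ and for $N$. The sizes $|L_i|$ and the numbers of inequalities are not restricted.
\end{theorem}

\begin{proof}
Note that $n\le d$. If $\Delta$ bounds the absolute values of the coefficients in $(\mathrm I_3)$, then $|u_i|\le R=2\Delta(dB+1)$ on $S$. Let $\Omega=S\times([-R,R]\cap\Z)^n$. For each player $i$ and each $k\in K_i$, define
\begin{align*}
U_{ik}&=\{(s,y)\in\Omega:(f_{ik}-g_{il})(s)\ge y_i\text{ for all }l\in L_i\},\\
D_{ik}&=\{(s,y)\in\Omega:\text{some }s_i'\in S_i\text{ has }(f_{ik}-g_{il})(s_{-i},s_i')\ge y_i+1\text{ for all }l\in L_i\}.
\end{align*}
The set $U_{ik}$ consists of the lattice points of a polytope. The set $D_{ik}$ is the integer projection of a polytope in $\R^{d+n}\times\R^{d_i}$. With Proposition~\ref{prop:exists}, we thus obtain signed counts of bounded order for both indicator functions in polynomial time.

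We claim that
\begin{equation}\label{eq:nash}
\hat N=\bigcap_{i=1}^n\Bigl(\,\bigcup_{k\in K_i}U_{ik}\ \setminus\bigcup_{k\in K_i}D_{ik}\Bigr).
\end{equation}
Since $u_i=\max_k\min_l(f_{ik}-g_{il})$ takes integer values, a point $(s,y)\in\Omega$ belongs to the $i$th set of the intersection exactly when
\[
\max_{s_i'\in S_i}u_i(s_{-i},s_i')\le y_i\le u_i(s).
\]
The maximum is at least $u_i(s)$. So this condition says that $y_i=u_i(s)$ and that player $i$ has no profitable deviation, which proves \eqref{eq:nash}.

Formula \eqref{eq:nash} involves a fixed number of set operations. By \eqref{eq:boolean} and Lemma~\ref{lem:closure}, we obtain in polynomial time signed counts of bounded order for $\one_{\hat N}$ and for
\[
\one_N(s)=\sum_{y\in\Z^n}\one_{\hat N}(s,y).
\]
Apply Theorem~\ref{thm:bar} to each term and add the results with their signs.
\end{proof}

We close this section with two remarks. Neither is used in the proof above.

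\begin{remark}\label{rem:literal}
The arXiv version of \citet{KRQ} defines extended equilibria as follows. Normalize the payoffs to be nonnegative and order each $K_i$. For $\kappa\in\prod_iK_i$, let $\hat S_\kappa$ be the set of $(s,y)\in S\times\Z^n$ such that, for every $i$, the first index maximizing $f_{ik}(s)$ is $\kappa_i$, and $0\le y_i\le(f_{i\kappa_i}-g_{il})(s)$ for all $l\in L_i$. A point of $\hat S_\kappa$ is called an extended equilibrium if no player $i$ can change $(s_i,y_i)$ so that $y_i$ increases and the new point lies in $\hat S_{(\kappa_{-i},k)}$ for some $k\in K_i$.

Read to the letter, this can give a larger set than the intended $\hat N$, because a deviation must keep the other players' $y_j$ feasible. For example, take $S_1=S_2=\{0,1\}$, $u_1=s_1-2s_2+2$ and $u_2=s_2-2s_1+2$. Then $(s,y)=(0,0,2,2)$ qualifies, although $(0,0)\notin N$.

Our proof covers this reading too. Each $\hat S_\kappa$ is the set of lattice points of a polytope. For given $\kappa$, $i$ and $k$, the points of $\hat S_\kappa$ that admit such a change form an integer projection $D_{\kappa ik}$, with $d_i+1$ quantified variables. The set in question is $\bigcup_\kappa\bigl(\hat S_\kappa\setminus\bigcup_{i,k}D_{\kappa ik}\bigr)$, which again uses a fixed number of set operations. Proposition~\ref{prop:exists}, Lemma~\ref{lem:closure} and Theorem~\ref{thm:bar} apply as before.
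\end{remark}

\begin{remark}\label{rem:converse}
Any proof of Theorem~\ref{thm:main} also encodes integer projections. Take $P$, $\sigma$, $M$ and $c$ as in the proof of Proposition~\ref{prop:exists}. Let one player choose an integer point $p\in[-M,M]^q$ and receive $0$. Let a second player choose an integer point $x\in[-M,M]^m$ and receive
\[
c\cdot x-\Gamma\max\{0,-\sigma_1(p,x),\dots,-\sigma_J(p,x)\},
\qquad\Gamma=2M\|c\|_1+1 .
\]
Here $|K_1|=|K_2|=1$. The best response $x$ to $p$ is unique, and $(p,x)\in P$ exactly when $\chi_P(p)=1$. So $N\cap P$ maps bijectively onto the integer projection of $P$. The generating function of the projection then comes from that of $N$ by one intersection and one substitution \citep[Theorems~3.6 and~2.6]{BW}.
\end{remark}

\section{Conclusions and directions for further research}

The equilibria of an integer programming game with DPLC payoffs can be encoded using Barvinok's and Lenstra's algorithms together with two elementary facts, one about dyadic slacks and one about even points. Proposition~\ref{prop:exists} does not involve games. Combined with Theorem~\ref{thm:bar}, it reproves the Barvinok--Woods theorem for coordinate projections in fixed dimension, and it can be used in other arguments that rely on that result.

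We have aimed at a short proof and claim no improvement in running time. The order of our signed counts, and with it the degree of the polynomial time bound, grows quickly with $d$. It would be interesting to know how small the order in Proposition~\ref{prop:exists} can be made.

\begin{thebibliography}{99}\small

\bibitem[Ari and Hildebrand(2026)]{AH}
Ari, C., R. Hildebrand. 2026. Bounded integer quadratic programming via symmetric displacement covers. arXiv:2609.17889.

\bibitem[Barvinok(1994)]{Bar}
Barvinok, A. 1994. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} \textbf{19} 769--779.

\bibitem[Barvinok and Pommersheim(1999)]{BP}
Barvinok, A., J. Pommersheim. 1999. An algorithmic theory of lattice points in polyhedra. \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publications 38, 91--147.

\bibitem[Barvinok and Woods(2003)]{BW}
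Barvinok, A., K. Woods. 2003. Short rational generating functions for lattice point problems. \emph{J. Amer. Math. Soc.} \textbf{16} 957--979.

\bibitem[Cook et~al.(1992)]{CHKM}
Cook, W., M. Hartmann, R. Kannan, C. McDiarmid. 1992. On integer points in polyhedra. \emph{Combinatorica} \textbf{12} 27--37.

\bibitem[Dadush et~al.(2023)]{DER}
Dadush, D., F. Eisenbrand, T. Rothvoss. 2023. From approximate to exact integer programming. \emph{Proc. IPCO 2023}. arXiv:2211.03859.

\bibitem[Eisenbrand and Shmonin(2008)]{ES}
Eisenbrand, F., G. Shmonin. 2008. Parametric integer programming in fixed dimension. \emph{Math. Oper. Res.} \textbf{33} 839--850.

\bibitem[Gonz\'alez Merino and Henze(2014)]{GH}
Gonz\'alez Merino, B., M. Henze. 2014. A generalization of the discrete version of Minkowski's fundamental theorem. arXiv:1412.3315.

\bibitem[Hayes and Larman(1983)]{HL}
Hayes, A. C., D. G. Larman. 1983. The vertices of the knapsack polytope. \emph{Discrete Appl. Math.} \textbf{6} 135--138.

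\bibitem[Kannan(1992)]{Kan}
Kannan, R. 1992. Lattice translates of a polytope and the Frobenius problem. \emph{Combinatorica} \textbf{12} 161--177.

\bibitem[K\"oppe et~al.(2008a)]{KRQ}
K\"oppe, M., C. T. Ryan, M. Queyranne. 2008a. Rational generating functions and integer programming games. arXiv:0809.0689.

\bibitem[K\"oppe et~al.(2008b)]{KVW}
K\"oppe, M., S. Verdoolaege, K. M. Woods. 2008b. An implementation of the Barvinok--Woods integer projection algorithm. \emph{Proc. 2008 International Conference on Information Theory and Statistical Learning}. CSREA Press.

\bibitem[Lenstra(1983)]{Len}
Lenstra, H. W., Jr. 1983. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} \textbf{8} 538--548.

\end{thebibliography}

\end{document}
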